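\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pgl}{PGL}
\newcommand{\floor}[1]{{\lfloor #1 \rfloor}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Ma}{\CM_{g,f}^{\rm aut}}
\newcommand{\Ha}{\CH_{g,f}^{\rm aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
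\numberwithin{equation}{section}

\title{The locus of curves of given $p$-rank with extra automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Glass and Pries showed that, for $g\ge 3$, the curves with a
non-trivial automorphism have positive codimension in each $p$-rank stratum
of the moduli space of curves of genus $g$. We prove that the codimension is
exactly $g-2$, in every characteristic $p>0$ and for every $p$-rank. We also
determine the dimension of the locus of hyperelliptic curves of genus $g$ and
$p$-rank at most $f$ with extra automorphisms, for all
$p\not\equiv 1 \bmod 4$ and, given $g$, for all but finitely many
$p\equiv 1\bmod 4$. The main tool is the Gauss--Manin connection.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$ and fix
integers $g\ge 3$ and $0\le f\le g$. Inside the moduli space $\CM_g$ of smooth
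curves of genus $g$, the curves of $p$-rank at most $f$ form a closed subspace
$\CM_{g,f}$ of dimension $2g-3+f$. Its intersection $\CH_{g,f}$ with the
hyperelliptic locus $\CH_g$ has dimension $g-1+f$. Consider the closed
subspaces
\[
\Ma=\{C\in \CM_{g,f} : |\Aut(C)|>1\},\qquad
\Ha=\{C\in \CH_{g,f} : |\Aut(C)|>2\}.
\]
The main results of Achter, Glass and Pries \cite[Thms.\ 2.3 and 3.7]{AGP} say
that these have codimension at least one in $\CM_{g,f}$ and $\CH_{g,f}$
respectively. The purpose of this paper is to compute their dimensions.

\begin{theorem}\label{T1}
\begin{enumerate}[(i)]
\item For every $p$, the locus $\Ma$ has dimension $g-1+f$, that is,
codimension $g-2$ in $\CM_{g,f}$.
\item The non-hyperelliptic part $\Ma\setminus\CH_g$ has dimension $g-2+f$,
unless $p=2$ and $f\le g-2$, when it has dimension $g-1+f$.
\end{enumerate}
\end{theorem}

So the codimension is the same as in $\CM_g$ itself, and for odd $p$ the
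largest components of $\Ma$ are exactly those of $\CH_{g,f}$. For
hyperelliptic curves the answer depends on $p$ modulo $4$.

\begin{theorem}\label{T2}
\begin{enumerate}[(i)]
\item If $p=2$, then $\dim\Ha=\floor{(g+f)/2}$, unless $g$ is odd and $f=0$.
In that case $\dim \Ha=(2g+1-\ell)/2\ell$, where $\ell$ is the least prime
factor of $2g+1$.
\item If $p\equiv 3\bmod 4$, then
$\dim\Ha=\max\{f,\ \floor{(g-1)/2}+\floor{f/2}\}$.
\item If $p\equiv 1\bmod 4$, then $\dim\Ha\le\max\{f,\ \floor{(g+f)/2}-1\}$.
If moreover $p$ exceeds a constant $p_0(g)$, then $\dim\Ha=f$.
\end{enumerate}
\end{theorem}

The parameter count of \cite{AGP} for a cover $C\to Y$ takes account of the
$p$-rank of $Y$, but not of the $p$-rank of the Prym variety. For tame
covers we account for both through the de Rham cohomology of $C$. The
iterated images of Frobenius are stable under the Gauss--Manin connection, and
this yields quadratic differentials conormal to any given family
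(Lemma \ref{Ldim}). The stability is familiar from the study of Ekedahl--Oort
strata; see for example \cite[\S 5]{Ho}. For part (ii) of Theorem \ref{T1} we
combine it with a Schiffer variation at a ramification point.

For Theorem \ref{T2}, the case $p=2$ is a computation with Artin--Schreier
equations. When $p\equiv 3\bmod 4$, a large family of curves with an
automorphism of order four is obtained by clutching. The case
$p\equiv 1\bmod 4$ takes the most work. Its upper bound for large $p$ comes
from an argument of Castelnuovo--de Franchis type. Its lower bound requires a
smooth hyperelliptic curve of genus $g$ and $p$-rank $0$ with an extra
involution, and we show by intersection theory that one exists for all large
$p$ (Proposition \ref{Pexist}).

For $p\equiv 1 \bmod 4$ and $p\le p_0(g)$ we obtain only an upper bound, and
we do not make $p_0(g)$ explicit. Some restriction is unavoidable: for every
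$p\equiv 1\bmod 4$, the formula $\dim\Ha=f$ fails for infinitely many $g$
(Remark \ref{Rsmall}).

\begin{remark}
The closest result to Theorem \ref{T1} since \cite{AGP} is that of Chang,
Dragutinovi\'c, Groen, Lin, Pacheco-Tallaj and Singhal
\cite[Thm.\ 1.1, Cor.\ 1.2]{CDG}. They show that, for odd $p$, the locus of
smooth bielliptic curves in $\CM_{g,f}$ is non-empty and pure of dimension
$g-2+f$. We use this for a lower bound in Theorem \ref{T1}(ii). Glass
\cite{Gl} studies which $p$-ranks occur for hyperelliptic curves with extra
automorphisms, mainly for $p=2$. In genus two, the intersections of the
automorphism strata and the $p$-rank strata are described in \cite{IKO} and
\cite{GH}. Shimada and Takamatsu \cite{ST} solve the analogous dimension
problem for supersingular abelian varieties. Fields of definition, which we do
not consider, are the subject of \cite{Zh} and \cite{TK}.
\end{remark}

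\subsection{Notation and background}

We write $f_C$ for the $p$-rank of a curve $C$, and $\iota$ for the
hyperelliptic involution. For $g\ge2$, the spaces $\CM_{g,f}$ and $\CH_{g,f}$
are non-empty and pure of the dimensions given above, by
\cite[Thm.\ 2.3]{FvdG}, \cite[Thm.\ 1]{GP} and \cite[Cor.\ 1.3]{PZ}. We use two
further facts about $p$-ranks.

\emph{Purity} \cite[Lemma 1.6]{Oo}. If the $p$-rank in a family of abelian
varieties over an irreducible variety takes at most $m$ values greater than
$f$, then each component of the locus where it is at most $f$ has codimension
at most $m$.

\emph{The Deuring--Shafarevich formula} \cite[Cor.\ 1.8]{Crew}. A
$\ZZ/p$-cover $C\to Y$ with branch locus $B$ satisfies
$f_C-1=p(f_Y-1)+(p-1)|B|$.

In all upper bounds, $Z$ denotes an irreducible subvariety of $\CM_g$ and
$d=\dim Z$. Choose a reduced component of the preimage of $Z$ in a fine moduli
space of curves with level structure prime to $p$. Let $K$ be a separable
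closure of its function field and let $C/K$ be the corresponding curve, the
\emph{generic curve} of $Z$. All automorphisms of $C$ are defined over $K$.
The space $T=\Der_k(K)$ has dimension $d$, and the Kodaira--Spencer map
\[
\kappa:T\to H^1(C,T_C)=H^0(C,\Omega^{\otimes 2})^\vee
\]
is injective, with image fixed by $\Aut(C)$.

Put $H=H^1_{\rm dR}(C/K)$ and $\omega=H^0(C,\Omega)\subset H$. The space $H$
carries the Gauss--Manin connection $\nabla$, a horizontal symplectic pairing,
and the $p$-linear Frobenius $F$. The following facts are standard; see
\cite{Ka}. The linearization $H^{(p)}\to H$ of $F$ has kernel $\omega^{(p)}$
and Lagrangian image. Every vector $F(u)$ is horizontal. Up to a fixed sign,
\begin{equation}\label{EKS}
\langle\nabla_\xi w,w'\rangle=\kappa(\xi)(ww')
\qquad(\xi\in T,\ w,w'\in\omega).
\end{equation}
A \emph{lift} of $\xi$ is a derivation $\tilde\xi$ of $K(C)$ extending $\xi$.
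It acts on rational forms by
$\CL_{\tilde\xi}(a\,db)=\tilde\xi(a)\,db+a\,d(\tilde\xi b)$. Two lifts differ
by a rational vector field $\theta$, and $\CL_\theta w=d(w(\theta))$. If
$\xi_i$ are regular lifts on the members of an affine cover of $C$, then
$\kappa(\xi)$ is the class of $(\xi_i-\xi_j)$, and $\nabla_\xi w$ is the class
of the \v Cech--de Rham cocycle
\begin{equation}\label{ECech}
\bigl(\CL_{\xi_i}w,\ w(\xi_i-\xi_j)\bigr).
\end{equation}

\section{The case of $\CM_g$}

\subsection{A dimension result}

This subsection is valid for $g\ge 2$. By a \emph{summand} of $H$ we mean a
subspace which is stable under $F$ and $\nabla$ and has a complement with the
same property. For a summand $M$, let $M_n$ be the $K$-span of $F^n(M)$ and let
$M_\infty=\bigcap_n M_n$. These subspaces are stable under $\nabla$, and
\begin{equation}\label{Edrop}
\dim M_{n+1}=\dim M_n-\dim(M_n\cap\omega).
\end{equation}
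In particular $H_\infty\cap\omega=0$. Also $\dim H_\infty=f_C$ and
$M_\infty=M\cap H_\infty$. Call $w\in\omega$ \emph{flat} if
$\nabla_\xi w\in H_\infty$ for all $\xi\in T$.

\begin{lemma}\label{Lflat}
Every summand $M$ with $M\cap\omega\ne0$ contains a non-zero flat form.
\end{lemma}

\begin{proof}
Let $n\ge0$ be maximal with $M_n\ne M_\infty$. By \eqref{Edrop},
$M_n=(M_n\cap\omega)\oplus M_\infty$. So it is enough to show that
$M_n/M_\infty$ is spanned by horizontal vectors. For $n\ge1$ this already holds
for $M_n$. For $n=0$, the space $M/M_\infty=M/M_1$ is a quotient of $H/H_1$.
The latter is dual to $H_1$ and therefore has a horizontal basis.
\end{proof}

Let $G\subset\Aut(C)$ be abelian of order prime to $p$. A subscript $\chi$
denotes the eigenspace of a character $\chi$ of $G$. Put $\bar\chi=\chi^{-1}$
and $f_\chi=\dim (H_\infty)_\chi$. The sum of the $H_\chi$ over a set of
characters stable under $\chi\mapsto\chi^p$ is a summand, and the
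eigencomponents of a flat form are flat.

Let $Q=H^0(C,\Omega^{\otimes2})^G$. If $C/G$ has genus $h$ and $C\to C/G$ has
$r$ branch points, then $\dim Q=3h-3+r$. Let $Q_0\subset Q$ be the annihilator
of $\kappa(T)\subset H^1(C,T_C)^G=Q^\vee$. Then $d=\dim Q-\dim Q_0$.

\begin{lemma}\label{Ldim}
If $\omega_\chi$ contains a non-zero flat form $w$, then
\[
d\le\dim Q-\dim\omega_{\bar\chi}+f_\chi .
\]
If equality holds, then $Q_0\subset w\cdot\omega$.
\end{lemma}

\begin{proof}
Let $N=\omega_{\bar\chi}\cap H_\infty^\perp$. Since $\omega_{\bar\chi}$ is
orthogonal to all eigenspaces other than $H_\chi$, we have
$\dim N\ge\dim\omega_{\bar\chi}-f_\chi$. By \eqref{EKS}, multiplication by $w$
embeds $N$ in $Q_0$. Both claims follow.
\end{proof}

\subsection{Automorphisms of odd order or of order $p$}

Let $\sigma\in\Aut(C)$ have prime order $\ell$. Let $\pi:C\to Y$ be the
quotient map, $B$ its branch locus, and $h$ the genus of $Y$. For $b\in B$,
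let $j_b$ be the ramification jump if $\ell=p$, and put $j_b=0$ otherwise.

We recall the parameter count in \cite[Lemma 2.1]{AGP}. The pair $(Y,B)$
depends on at most $2h-3+f_Y+|B|$ parameters, where a positive-dimensional
automorphism group counts negatively. The germ of $\pi$ over $b$ depends on
$j_b-\floor{j_b/p}$ parameters. These data determine $\pi$ up to finitely many
choices. Since $2g-2=\ell(2h-2)+(\ell-1)\sum_b(j_b+1)$, this gives
\begin{equation}\label{Ecount}
d\le \frac{2(g-h)}{\ell-1}+f_Y-1-\sum_{b\in B}\floor{j_b/p}.
\end{equation}

\begin{lemma}\label{Lodd}
If $\ell$ is odd, then $d\le g-2+f_C$.
\end{lemma}

\begin{proof}
As $f_Y\le f_C$, this follows from \eqref{Ecount} unless $\ell=3$ and
$h=f_C=0$. Consider that case. If $p=3$, the Deuring--Shafarevich formula shows
that there is one branch point. Its jump is $g+1\ge4$, so \eqref{Ecount} gives
$d\le g-2$.

If $p\ne3$, take $G=\langle\sigma\rangle$. There are $g+2$ branch points, so
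$\dim Q=g-1$. If $a$ and $b$ are the numbers of branch points of the two
inertia types, the non-trivial eigenspaces of $\omega$ have dimensions
$(a+2b)/3-1$ and $(2a+b)/3-1$. Both are positive because $a+b\ge5$. Lemmas
\ref{Lflat} and \ref{Ldim} give $d\le g-2$.
\end{proof}

\begin{lemma}\label{Lwild}
Let $p=2$. If $\ell=2$, then $d\le g-1+f_C-f_Y$; if in addition $h\ge1$ and
$f_Y=0$, then $f_C\le g-2$. The bielliptic curves in $\CM_{g,f}$ include a
family of dimension $g-1+f$ if $f\le g-2$, and a family of dimension $g-2+f$
if $f\ge g-1$.
\end{lemma}

\begin{proof}
The jumps are odd and $\sum_b(j_b+1)/2=g-2h+1$. Hence $|B|\le g-2h+1$, and
\eqref{Ecount} reads $d\le g-2+f_Y+|B|$. The Deuring--Shafarevich formula
gives $|B|=f_C+1-2f_Y$, and the first two claims follow.

For the last claim take $h=1$, with $f_Y=0$ if $f\le g-2$ and $f_Y=1$
otherwise. Take $|B|=f+1-2f_Y$. This lies between $1$ and $g-1$, so suitable
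jumps exist. Every collection of germs comes from a global cover, since
$H^2_{\text{\'et}}(Y,\ZZ/2)=0$. A curve of genus $g$ has finitely many
involutions, so the resulting family attains the bound \eqref{Ecount}.
\end{proof}

\subsection{Tame involutions}

\begin{lemma}\label{Linv}
If $p\ge3$, $\ell=2$ and $h\ge1$, then $d\le g-2+f_C$.
\end{lemma}

\begin{proof}
Take $G=\langle\sigma\rangle$ and denote its characters by $+$ and $-$. The
ramification divisor $D$ of $\pi$ is reduced of degree $2(g+1-2h)$. Thus
$\dim Q=2g-1-h$, while $\dim\omega_-=g-h>0$. By Lemma \ref{Lflat} there is a
non-zero flat form $w\in\omega_-$, and Lemma \ref{Ldim} gives $d\le g-1+f_-$.

Assume that $d\ge g-1+f_C$. Then $f_Y=f_+=0$ and $Q_0\subset w\cdot\omega$.
Let $W$ be the span of the last non-zero iterated image of Frobenius on
$H^1_{\rm dR}(Y/K)$. It lies in $H^0(Y,\Omega)$ and is stable under $\nabla$.
By \eqref{EKS},
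\[
\pi^*\eta\cdot\omega_+\subset Q_0\subset w\cdot\omega
\qquad\text{for all }\eta\in W.
\]
The canonical system of $Y$ has no base points, so the divisor of common zeros
of $\omega_+$ is $D$. Let $D_0\le D$ consist of the ramification points at
which $w$ vanishes. It follows that
\begin{equation}\label{Ediv}
\dv(w)\le\pi^*\dv(\eta)+2D_0\qquad\text{for all }0\ne\eta\in W.
\end{equation}
Taking degrees gives $\deg D_0\ge g+1-2h$.

We claim that every $\eta\in W$ vanishes at $\pi(P)$ for every $P\in D_0$.
Suppose this fails for some $P$, and choose a uniformizer $s$ at $P$ with
$\sigma^*s=-s$. The order of $w$ at $P$ is even and positive, so by
\eqref{Ediv} we have $w=(as^2+\cdots)\,ds$ with $a\ne0$. The principal part
$s^{-1}\partial_s$ at $P$ defines a class in $H^1(C,T_C)^G$. This class
annihilates $Q_0$, because all elements of $Q_0$ vanish at $P$. So it lies in
$\kappa(T)$. Hence some $\xi\in T$ has a lift $\tilde\xi$, regular away from
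$P$, such that $\xi_P=\tilde\xi-s^{-1}\partial_s$ is regular at $P$. The
function $w(s^{-1}\partial_s)$ is regular at $P$. By \eqref{ECech},
$\nabla_\xi w$ is therefore the class of the everywhere regular form
\[
\CL_{\tilde\xi}w=\CL_{\xi_P}w+d(as+\cdots).
\]
The first term on the right vanishes at $P$ and the second does not. So
$\nabla_\xi w$ is a non-zero element of $\omega\cap H_\infty=0$. This
contradiction proves the claim.

If $h=1$, then $D_0\ne0$ while non-zero forms on $Y$ have no zeros, which is
impossible. If $h\ge2$, then $Y$ depends on at most $2h-3$ parameters, since
$f_Y=0$. The formation of $W$ commutes with extension of the base field, so by
the claim $\pi(D_0)$ lies in a finite set determined by $Y$. There are at most
$g+1-2h$ other branch points. Therefore $d\le (2h-3)+(g+1-2h)=g-2$, contrary to
the assumption.
\end{proof}

\subsection{The main result for $\CM_{g,f}$}

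\begin{proof}[Proof of Theorem \ref{T1}]
Let $Z$ be a component of $\Ma\setminus\CH_g$. Its generic curve has an
automorphism of prime order $\ell$, with $h\ge1$ if $\ell=2$. Lemmas
\ref{Lodd}, \ref{Lwild} and \ref{Linv} give the upper bounds in (ii).

There are families of bielliptic curves in $\CM_{g,f}$ of the dimensions stated
in (ii), by Lemma \ref{Lwild} for $p=2$ and by \cite[Thm.\ 1.1, Cor.\ 1.2]{CDG}
for $p\ge3$. Their hyperelliptic members form loci of dimension at most
$(g+f)/2$ and $f$ respectively, by Lemmas \ref{Lp=2} and \ref{Lell=2} below,
whose proofs do not use this section. These dimensions are smaller than those
of the families, which proves (ii). Part (i) follows because
$\CH_{g,f}\subset\Ma$ has dimension $g-1+f$.
\end{proof}

Theorem \ref{T1} extends the conclusion of \cite{AGP} to much smaller strata.

\begin{corollary}
Consider a Newton or Ekedahl--Oort stratum of $p$-rank $f$ and codimension at
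most $2g-3-f$ in the moduli stack ${\mathcal A}_g$ of principally polarized
abelian varieties. The generic curve of each component of its preimage in
$\CM_g$ has trivial automorphism group.
\end{corollary}

\begin{proof}
As ${\mathcal A}_g$ is smooth, each such component has dimension at least
$g+f$.
\end{proof}

\section{The case of $\CH_g$}

If $Z\subset\Ha$, then the subgroup $\Aut(C)/\langle\iota\rangle$ of $\pgl_2$
contains an element $\tau$ of prime order, which we again call $\ell$. In a
suitable coordinate, $\tau(x)=x+1$ if $\ell=p$, and otherwise $\tau$ is
multiplication by a primitive $\ell$-th root of unity. In both cases the
centralizer of $\tau$ has dimension one.

\subsection{When $p=2$}

\begin{lemma}\label{Lp=2}
If $p=2$, the dimension of $\Ha$ is as stated in Theorem \ref{T2}(i).
\end{lemma}

\begin{proof}
A hyperelliptic curve $y^2+y=R(x)$ is given by the class of $R$ modulo
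functions $S^2+S$. Each class has a unique representative $\sum_b R_b$, where
$R_b$ is a polynomial in $1/(x-b)$, or in $x$ if $b=\infty$, with only odd
exponents. Write $\deg R_b=2e_b-1$, and put $e_b=0$ if $R_b=0$. Then
$\sum e_b=g+1$, and the number of poles is $f_C+1$. The transformation $\tau$
lifts to the curve exactly when it fixes the class of $R$. We count the
parameters of the fixed classes and subtract one for the centralizer of $\tau$;
this gives the dimension $d$ of the corresponding family in $\CH_g$.

Let $\ell$ be odd. A free orbit of poles contributes $e_b+1$ parameters, and
contributes $\ell(e_b+1)$ to $g+f_C+2$. At a pole $b\in\{0,\infty\}$, all
exponents are divisible by $\ell$. If this pole contributes $c$ parameters,
then $2e_b-1=\ell(2c-1)$, so $e_b\ge2c$. Hence $2(d+1)\le g+f_C+2$, that is,
$d\le(g+f_C)/2$. If $f_C=0$, there is a single pole. Such curves exist exactly
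when $\ell\mid 2g+1$, and then $d=c-1=(2g+1-\ell)/2\ell$.

Let $\ell=2$ and put $u=x^2+x$. The class of $R$ is fixed exactly when $\tau$
interchanges $R_b$ and $R_{b+1}$ for finite $b$ and fixes the class of
$R_\infty$. Write $R_\infty=A_0(u)+xA_1(u)$. Its class is fixed exactly when
$A_1(u)=S^2+S$ for some $S\in k[x]$. In that case $\tau S-S\in\FF_2$, so
$S=S_1(u)+\epsilon x$ with $\epsilon\in\FF_2$. Now $x(S_1^2+S_1)$ is equivalent
to $uS_1^2$. So the fixed polynomial classes are those of $A(u)+\epsilon xu$,
where $A$ has only odd exponents. If $\deg A=m\ge3$, then $e_\infty=m$. The
remaining classes are those of $\epsilon x^3+cx$ with $c\in k$. Thus
$e=e_\infty$ is odd, $0$ or $2$, and $R_\infty$ depends on $\lceil e/2\rceil$
parameters. If there are $s$ pairs of finite poles, we obtain
\[
d=s+\frac{g+1-e}{2}+\lceil e/2\rceil-1=s+\floor{g/2}.
\]

If $g$ is even, then $e$ is odd and $f_C=2s$, and all $0\le s\le g/2$ occur.
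If $g$ is odd, then $e\in\{0,2\}$, so $s\ge1$ and $f_C\ge2s-1$. Equality holds
when $e=0$, and then all $1\le s\le(g+1)/2$ occur. So the largest $d$ subject
to $f_C\le f$ is $\floor{(g+f)/2}$, except that $\ell=2$ is impossible for odd
$g$ and $f=0$.
\end{proof}

\subsection{Automorphisms of odd order}

From now on $p\ge3$. The branch locus of $C\to\PP$ consists of $n$ free orbits
of $\tau$ and $i$ fixed points, where $i\le2$, and $i\le1$ if $\ell=p$. If
$\ell$ is odd, then $\tau$ lifts to an automorphism $\sigma$ of order $\ell$.
The quotient $Y=C/\langle\sigma\rangle$ is a double cover of
$\PP/\langle\tau\rangle$ with $n+i$ branch points. Its genus $h$ satisfies
\[
n=2h+2-i,\qquad g=\ell h+(\ell-1)(2-i)/2 .
\]
This double cover depends on at most $h-1+f_Y$ parameters. The cyclic cover
$\PP\to\PP/\langle\tau\rangle$ depends on two more: its two branch points if
$\ell\ne p$, and its branch point and one Artin--Schreier coefficient if
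$\ell=p$. Since $i$ of its branch points are among those of $Y$, we have
\begin{equation}\label{Ehyp}
d\le h+1-i+f_Y .
\end{equation}

\begin{lemma}\label{Lhypodd}
If $\ell$ is odd, then $2d\le g-2+f_C$.
\end{lemma}

\begin{proof}
By \eqref{Ehyp} and $f_Y\le\min\{h,f_C\}$, we have $2d\le3h+2-2i+f_C$. This
suffices if $\ell\ge5$ or $i=2$. So let $\ell=3$ and $i\le1$. Then $h\ge1$, and
$g-2=3h-i\ge2h+1-i$.

If $p=3$, the Deuring--Shafarevich formula gives $f_C=3f_Y+2-2i$. By
\eqref{Ehyp}, $2d\le2h+f_C\le g-2+f_C$.

If $p\ne3$, take $G=\langle\sigma,\iota\rangle$, so that
$\dim Q=n-1=2h+1-i$. The basis $x^j\,dx/y$ of $\omega$ shows that the three
eigenspaces of $\sigma$ have dimensions differing by at most one. The invariant
one has dimension $h$, so the other two have dimension at least $h+1-i$. Apply
Lemmas \ref{Lflat} and \ref{Ldim} to the summand $(\sigma-1)H$ to get
$d\le h+f_C-f_Y$. Adding \eqref{Ehyp} gives $2d\le2h+1-i+f_C\le g-2+f_C$.
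\end{proof}

\subsection{Extra automorphisms of order two and four}

If $\ell=2$, then $i$ is $0$ or $2$. Accordingly, $C$ lies in one of the
irreducible loci
\[
\CH_g^2:\ y^2=R(x^2),\ \deg R=g+1;\qquad
\CH_g^{4,\iota}:\ y^2=xR(x^2),\ \deg R=g.
\]
Here $R$ is separable and $R(0)\ne0$. These loci have dimensions $g$ and $g-1$.
The first consists of the curves with a non-hyperelliptic involution. The
curves in the second have an automorphism $\sigma$ with $\sigma^2=\iota$.

\begin{lemma}\label{Lell=2}
Every component of $\CH_g^2\cap\CH_{g,f}$ has dimension $f$. This intersection
is non-empty if $f\ge g-1$.
\end{lemma}

\begin{proof}
Let $Z$ be a component. Purity gives $d\ge f$. Write $C$ as
$y^2=\prod_{j=0}^g(x^2-a_j)$, with $a_0=1$ and with $a_1,\dots,a_d$
algebraically independent over $k$. Choose a discrete valuation of
$k(a_1,\dots,a_g)$, trivial on $k$, at which $a_0,\dots,a_d$ have distinct
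values. Grouping the branch points by valuation degenerates the $x$-line to a
chain of at least $d+1$ lines, to each of which a positive even number of
branch points specialize. In a semistable reduction of $C$, each node of this
chain has two preimages, and the preimage of each line is connected. So the
reduction of the Jacobian has toric rank at least $d$, and $d\le f_C\le f$.

For the last claim, choose $R$ such that the quotient curve $y^2=R(u)$, of
genus $\floor{g/2}\ge1$, is not ordinary.
\end{proof}

\begin{lemma}\label{Lell4}
Let $g\ge2$ and $Z\subset\CH_g^{4,\iota}$.
\begin{enumerate}[(i)]
\item If $p\equiv1\bmod4$, then $2d\le g-2+f_C$.
\item If $p\equiv3\bmod4$, then $f_C$ is even and $d\le\floor{(g-1)/2}+f_C/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G=\langle\sigma\rangle$. Then $\dim Q=g-1$ and
$H=H_\chi\oplus H_{\bar\chi}$ with $\chi$ of order four. The two eigenspaces of
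$\omega$ have dimensions $\floor{g/2}$ and $\lceil g/2\rceil$. In case (i),
both $H_\chi$ and $H_{\bar\chi}$ are summands, so each contains a non-zero flat
form; add the two inequalities from Lemma \ref{Ldim}. In case (ii), $F$
interchanges the eigenspaces, so $f_\chi=f_{\bar\chi}=f_C/2$. At least one
eigenspace contains a non-zero flat form, whence
$d\le g-1-\floor{g/2}+f_C/2$.
\end{proof}

The next lemma follows the clutching and purity method of \cite{FvdG}; for its
use with cyclic covers, see also \cite{OPW}.

\begin{lemma}\label{Lclutch}
If $p\equiv3\bmod4$ and $g\ge 3$, then $\CH_g^{4,\iota}\cap\CH_{g,f}$ is
non-empty and pure of dimension $\floor{(g-1)/2}+\floor{f/2}$.
\end{lemma}

\begin{proof}
On $\CH_g^{4,\iota}$ the $p$-rank takes at most $\floor{g/2}-\floor{f/2}$
values greater than $f$. By purity and Lemma \ref{Lell4}, it suffices to prove
non-emptiness for $f=0$. Let $\Sigma$ be the set of $g\ge1$ for which some
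smooth curve $y^2=xR(x^2)$ of genus $g$ has $p$-rank $0$. The curve
$y^2=x^3-x$ shows that $1\in\Sigma$.

We claim that if $g_1,g_2\in\Sigma$ and $g_2$ is even, then
$g=g_1+g_2\in\Sigma$. Glue two such curves at fixed points of their
automorphisms of order four. After inverting one automorphism if necessary,
they act by inverse characters on the two branches of the node. The versal
equivariant deformation of this stable curve has a smooth base of dimension
$(g_1-1)+(g_2-1)+1=g-1$. Its fibers are of compact type and have even $p$-rank,
and the smooth fibers lie in $\CH_g^{4,\iota}$. By purity, the $p$-rank $0$
locus has dimension at least $g-1-\floor{g/2}=\floor{(g-1)/2}$. By Lemma
\ref{Lell4} (or rigidity, if $g_1=1$), the singular fibers of $p$-rank $0$ form
a locus of dimension at most
\[
\floor{(g_1-1)/2}+\floor{(g_2-1)/2}=\floor{(g-1)/2}-1.
\]
This proves the claim.

For $p\ge7$ it now suffices to show that $2\in\Sigma$; compare \cite{IKO}. Let
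$c_m$ be the coefficient of $x^m$ in $(x^5+ax^3+x)^{(p-1)/2}$. Then
$c_{p-1}=0$. Also $c_{p-2}$ is a polynomial in $a$ of degree $(p-3)/4\ge1$,
whose values at $a=\pm2$ are $\pm\binom{p-1}{(p-3)/4}\ne0$. At a root of this
polynomial, the curve $y^2=x^5+ax^3+x$ is smooth and its Cartier--Manin matrix
$(c_{pi-j})$ has a zero row. Its $p$-rank is even and less than $2$, so it is
$0$.

For $p=3$ it suffices to show that $3,4,6\in\Sigma$. The curve $y^2=x^9+x$ is
a $(\ZZ/3)^2$-cover of the $y$-line with one branch point, which is totally
ramified, so it has $3$-rank $0$. For the other two genera, put
$w_j=x^{j-1}dx/y$. On $y^2=x^7+x^5-x^3+x$, the Cartier operator acts by
\[
(w_1,w_2,w_3)\mapsto(w_2,\ w_1+w_3,\ -w_2).
\]
On $y^2=x^{13}-x^9+x$, it acts by
\[
(w_1,\dots,w_6)\mapsto(0,\ w_1+w_5,\ -w_4,\ 0,\ w_2+w_6,\ -w_5).
\]
Both polynomials are separable and both operators are nilpotent.
\end{proof}

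\subsection{When $p$ is large}

The next lemma is a version, for a single derivation, of results on the flat
part of the Hodge bundle of a complex hyperelliptic fibration. The idea is
taken from Lu--Zuo \cite[Appendix]{LZ} and Pirola--Torelli \cite{PT}.

\begin{lemma}\label{LCdF}
Let $K$ be any field whose characteristic is zero or sufficiently large in
terms of $g$. Let $\xi$ be a derivation of $K$ and let $C: y^2=R(x)$ be a
hyperelliptic curve of genus $g$ over $K$. Let $U$ be the largest subspace of
$\omega$ stable under $\nabla_\xi$. If $\dim U\ge2$, then
$U=\pi^*H^0(C',\Omega)$ for a finite morphism $\pi:C\to C'$ of smooth
$K$-curves of degree less than $g$.
\end{lemma}

\begin{proof}
For fixed $g$, this is a first-order statement about $(K,\xi)$. Indeed, the
matrix of $\nabla_\xi$ is given by universal formulas in the coefficients of
$R$ and their derivatives, and the pairs $(C',\pi)$ with $C'$ of genus between
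$2$ and $g$ and $\deg\pi<g$ form a bounded family. By the compactness theorem,
we may assume that $K$ has characteristic zero. Then $H$ is the space of forms
of the second kind modulo exact forms, and $\nabla_\xi w$ is the class of
$\CL_{\tilde\xi}w$ for any lift $\tilde\xi$.

Let $0\ne w\in U$, and regard $\nabla_\xi w\in U$ as a regular form. For the
lift $\xi_0$ with $\xi_0(x)=0$, we have $\CL_{\xi_0}w-\nabla_\xi w=d\phi$ with
$\iota^*\phi=-\phi$. Subtract from $\xi_0$ the $\iota$-invariant vector field
$\theta$ with $w(\theta)=\phi$. This gives an $\iota$-invariant lift $\xi_w$
with $\CL_{\xi_w}w=\nabla_\xi w$. If $\xi_P$ is a lift which is regular at a
point $P$, then the function $w(\xi_P-\xi_w)$ has differential
$\CL_{\xi_P}w-\nabla_\xi w$, so it is regular at $P$. For non-zero
$w,w'\in U$, the form
\[
w(\xi_w-\xi_{w'})\,w'=w(\xi_w-\xi_P)\,w'+w'(\xi_P-\xi_{w'})\,w
\]
is therefore regular at every $P$. It is $\iota$-invariant, so it is zero. Thus
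$\tilde\xi=\xi_w$ does not depend on $w$.

Let $w_1,w_2,\dots$ be a basis of $U$. Let $L\subset K(C)$ be generated over
$K$ by the functions $w_j/w_1$ and $d(w_2/w_1)/w_1$. This is the smallest
intermediate field with $U\subset\Omega_{L/K}$, so it is independent of the
basis. It defines $\pi:C\to C'$ with $U\subset\pi^*H^0(C',\Omega)$. In
particular $C'$ has genus at least two and $\deg\pi<g$.

It remains to show that $\pi^*H^0(C',\Omega)$ is stable under $\nabla_\xi$.
This can be checked after extending the differential field $K$, so we may
assume that $\nabla_\xi w_j=0$ for all $j$. Then $\tilde\xi$ kills the
generators of $L$. The constants of $\tilde\xi$ are linearly disjoint from $K$
over the field $K_0$ of constants of $\xi$. Hence these generators define a
model of $C'$ over $K_0$. The regular forms on this model span
$H^0(C',\Omega)$ and are killed by $\CL_{\tilde\xi}$.
\end{proof}

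\begin{lemma}\label{Lsplit}
Let $p$ be sufficiently large in terms of $g$, and let $Z\subset\CH_g$. If $H$
is the direct sum of two summands, each meeting $\omega$ non-trivially, then
$d\le f_C$.
\end{lemma}

\begin{proof}
Refine the decomposition to $H=\bigoplus_jM^j$ with indecomposable summands
$M^j$. Since $\omega=\ker F$, we have $\omega=\bigoplus_j(M^j\cap\omega)$. For
each $j$ with $M^j\cap\omega\ne0$, choose a non-zero flat form $w_j\in M^j$.
There are at least two such $j$. The linear map
$\xi\mapsto(\nabla_\xi w_j)_j$ sends $T$ into
$\bigoplus_jM^j_\infty=H_\infty$. Assume that $d>f_C$. Then some $\xi\ne0$
satisfies $\nabla_\xi w_j=0$ for all these $j$.

By Lemma \ref{LCdF}, all $w_j$ lie in a $\nabla_\xi$-stable subspace
$U=\pi^*H^0(C',\Omega)$. Products of regular forms span the $\iota$-invariant
quadratic differentials, and $\kappa(\xi)\ne0$. So $U\ne\omega$ by
\eqref{EKS}. As $\deg\pi<p$, the projector $\pi^*\pi_*/\deg\pi$ shows that
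$H'=\pi^*H^1_{\rm dR}(C'/K)$ is a summand with $H'\cap\omega=U$.

In a module of finite length written as a direct sum of indecomposables, every
direct summand has a complement which is a sum of some of them
\cite[Cor.\ 12.7]{AF}. Hence $H=H'\oplus\bigoplus_{j\in J}M^j$ for some $J$.
Since $U\ne\omega$, some $j\in J$ has $M^j\cap\omega\ne0$. Then $w_j\notin H'$,
a contradiction.
\end{proof}

We now turn to existence. An intersection number counts stable curves of
$p$-rank $0$, and we must show that the singular ones cannot account for all of
it. The plan of comparing orders of growth in $p$ and passing to a limit over
$p$ is modelled on Hrushovski's twisted Lang--Weil estimate \cite{Hr}, although
no result of that paper is used.

\begin{proposition}\label{Pexist}
If $p$ is sufficiently large in terms of $g$, then $\CH_g^2\cap\CH_{g,0}$ is
non-empty.
\end{proposition}

\begin{proof}
\emph{Step 1: a family in characteristic zero.}
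By stable reduction and resolution of singularities, there is a smooth
projective geometrically irreducible variety $X$ of dimension $g$ over a number
field with the following properties. It carries a stable curve whose generic
fiber is the generic curve $y^2=R(x^2)$ of genus $g$, and the singular fibers
lie over a normal crossings divisor. The involutions $\iota$ and
$\sigma(x,y)=(-x,y)$ extend over $X$. Let $\omega=\omega_+\oplus\omega_-$ be
the Hodge bundle, decomposed under $\sigma$. Let $E=E_+\oplus E_-$ be its dual,
whose fibers are $H^1(C,\CO_C)$. Both ranks $g_\pm$ are positive.

There is an effective divisor $\Delta\subset X$ outside which the
Kodaira--Spencer map is injective and each geometric fiber $C$ is smooth and
satisfies:
\begin{itemize}
\item[$(*)$] if $\pi:C\to C'$ is finite and $\pi^*H^0(C',\Omega)$ meets both
$\omega_+$ and $\omega_-$ non-trivially, then $\deg\pi=1$.
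\end{itemize}
Indeed, such a $C'$ has genus at least two, so $(*)$ is a constructible
condition and it suffices to check it on the geometric generic fiber. There the
Jacobian is isogenous to the product of the Jacobians of $y^2=R(u)$ and
$y^2=uR(u)$. These are generic hyperelliptic or elliptic curves, so their
Jacobians are simple \cite{Za}. The endomorphism $\deg\pi-\pi^*\pi_*$ has
non-injective differential on each factor, so it vanishes. Thus $C'$ has genus
$g$ and $\deg\pi=1$.

We claim that $\lambda=\int_Xc_g(\omega)$ is positive. Mumford's relation
$c(E)c(\omega)=1$ \cite[\S5]{Mu} gives $\lambda=\int c_1(\CO(1))^{2g-1}$ on the
bundle of lines in $E$. Over the complex numbers, this is the integral of the
top power of the Chern form of the Hodge metric on $\CO(1)$, because the Chern
forms of the Hodge metric compute the Chern numbers of $E$ \cite[\S5]{Ko}. By
Griffiths' curvature formula \cite{Gr}, this form is semipositive, and it is
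positive at the line spanned by $\bar w$ if
$\xi\mapsto\nabla_\xi w\bmod\omega$ is injective on the tangent space of $X$.
At a general point, take $w=(x-1)^{g-1}dx/y$. If $\nabla_\xi w\in\omega$, then
$\kappa(\xi)$ annihilates $w\cdot\omega$, and by invariance also
$\sigma^*w\cdot\omega$. As $(x-1)^{g-1}$ and $(x+1)^{g-1}$ are coprime, these
two spaces span the $\iota$-invariant quadratic differentials. So $\xi=0$,
which proves the claim.

\emph{Step 2: an intersection number.}
Let $V\to X$ be the product of the bundles of complete flags in $E_+$ and
$E_-$. It has dimension $N=\sum_\pm g_\pm(g_\pm+1)/2$. For either sign, write
$0=E_0\subset E_1\subset\dots\subset E_n=E_\pm$ for the universal flag, with
$n=g_\pm$, and put $x_i=c_1(E_i/E_{i-1})$. Choose an ample line bundle $A$ on
$V$ such that all $E_i\otimes A$ and $(E_\pm/E_{i-1})^\vee\otimes A$ are
globally generated, and $A-\Delta$ and all $A\pm x_i$ are ample. Spread
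everything out over a ring of integers with finitely many primes inverted. For
large $p$, reduce to $\bar\FF_p$; we may take $k=\bar\FF_p$.

Frobenius gives a linear map $\beta:E^{(p)}\to E$ preserving $E_\pm$. Let $\CN$
be the quotient of $\bigoplus_\pm{\mathcal H}om(E_\pm^{(p)},E_\pm)$ by the
subbundle of maps sending each $E_i^{(p)}$ into $E_{i-1}$. Let $s$ be the
section of $\CN$ defined by $\beta$, and let $\CI$ be the ideal of its zero
scheme. The bundle $\CN$ has rank $N$. Its Chern roots $\nu_1,\dots,\nu_N$ are
the classes $x_j-px_i$ with $i\le j$, for both signs. The class
$\prod_i(-x_i)^{n-i}$ has degree one on the variety of flags in a fiber of
$E_\pm$, and $\prod_i(-x_i)=c_n(\omega_\pm)$. Therefore
\begin{equation}\label{Echern}
\nu_1\cdots\nu_N=\lambda p^N+O(p^{N-1}).
\end{equation}

Call $p$ \emph{bad} if $\CH_g^2\cap\CH_{g,0}$ is empty, and let $p$ be large and
bad. At a zero of $s$, Frobenius is nilpotent on $H^1(C,\CO_C)$, so $C$ is of
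compact type and has $p$-rank $0$. Hence all zeros of $s$ lie over $\Delta$.
Let $D$ be the exceptional divisor of the normalized blow-up of $\CI$, and let
$m$ be the least number with $D\le m\Delta$ on this blow-up. The bundle
$\CN(-D)$ has a nowhere vanishing section, so $\prod_a(\nu_a-D)=0$ and
\[
\nu_1\cdots\nu_N=\sum_{a=1}^N D\cdot\prod_{b<a}\nu_b\prod_{b>a}(\nu_b-D).
\]
Put $L=(p+1)A$. The ideal $\CI$ is a quotient of the sum of the bundles
$E_i^{(p)}\otimes(E_\pm/E_{i-1})^\vee$, so $L-D$ is nef. Each factor $\nu_b$ or
$\nu_b-D$ is a difference of two of the nef classes $L$, $L\pm\nu_b$, $L-D$. In
a product with nef classes, each of these is bounded above by $2L$, and $D$ is
bounded above by $mA$. So
\[
\nu_1\cdots\nu_N\le N2^{N-1}\,mA\cdot(2L)^{N-1}=O(mp^{N-1}).
\]
By \eqref{Echern}, $m\ge\epsilon p$ with $\epsilon>0$ independent of $p$.

Take a formal arc transverse, at a general point, to a component of $D$ along
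which the ratio $m$ is attained. Its image in $V$ is a $k[[t]]$-point $\gamma$
of $X$ together with flags in $\gamma^*E_\pm$. The curve over $\gamma$ is of
compact type. After rescaling the valuation $v$ of $k((t))$, we have
\begin{equation}\label{Earc}
v(\Delta)=1,\qquad v(\CI)\ge\epsilon p
\end{equation}
along this arc. Note that $v(t)\le1$.

\emph{Step 3: a differential field of characteristic zero.}
Assume that infinitely many primes are bad, and fix a non-principal ultrafilter
on the set of them. Bounds, limits and the words ``almost all'' refer to this
ultrafilter. Almost all the arcs $\gamma$ lie in a single affine open subset
$\Spec S$ of the compact type locus of our model of $X$. We may assume that it
has \'etale coordinates $z_1,\dots,z_g$, that $\Delta$ has an equation
$\delta\in S$, and that $\omega_\pm$ and $E_\pm$ are free over $S$. Let
$H=H_+\oplus H_-$ be the first de Rham cohomology of the Jacobian over $S$, and
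put $\partial_i=\partial/\partial z_i$.

For $\zeta\in k[[t]]^g$ with $v(\zeta)>0$, let $\gamma+\zeta$ be the arc with
the same closed point as $\gamma$ and with coordinates $z(\gamma)+\zeta$. Say
that a rational function $\phi$ on $X_k$ has \emph{size at most} $c\ge0$ if the
following two conditions hold. First, whenever $v(\zeta)>c$, the function
$\phi$ is regular at the generic point of $\gamma+\zeta$, and its value there
is given by its Taylor series $\sum_\alpha\phi_\alpha\zeta^\alpha$ at $\gamma$.
Second,
\[
v(\phi_\alpha)\ge-c(1+|\alpha|)\qquad\text{for all }\alpha .
\]
Regular functions on $\Spec S_k$ have size $0$. Sums, products and partial
derivatives of functions of size at most $c$ have size at most $2c$. Let $\phi$
have size at most $c$. If $v(\phi(\gamma))\le c$, the geometric series shows
that $1/\phi$ has size at most $3c$. If $v(\phi(\gamma))\ge0$, then
$v(\phi_\alpha)\ge-2c|\alpha|$ for all $\alpha$, so every power of $\phi$, and
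in particular $\phi^p$, has size at most $2c$.

Let $\CR$ be the ring of sequences of rational functions of bounded size,
indexed by the bad primes, modulo equality for almost all $p$. It is an
$S$-algebra on which the $\partial_i$ act. It is local, and its maximal ideal
$\mm$ consists of the $\phi$ with $v(\phi(\gamma))\to\infty$. The residue field
$K=\CR/\mm$ has characteristic zero. Since $\delta\notin\mm$, the map $S\to K$
is a point of $X\setminus\Delta$. Let $C/K$ be the fiber at this point.

We claim that the $\CR$-linear map $\mm\to K^g$ given by
$\phi\mapsto(\partial_i\phi)_i$ is not surjective. Otherwise there is a tuple
$\phi=(\phi_1,\dots,\phi_g)$ of elements of $\mm$ whose Jacobian matrix $J$ is
invertible over $\CR$. Choose $b\in k[[t]]$ of sufficiently large but bounded
valuation. For almost all $p$, the series
\[
b^{-1}J(\gamma)^{-1}\phi(\gamma+b\zeta)-\zeta
\]
has coefficients which have positive valuation and tend to zero. By Hensel's
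lemma, $\phi$ vanishes on some arc $\gamma'=\gamma+b\zeta$ with
$\zeta\in k[[t]]^g$. As $v(b)$ is large, $\det J$ and $\delta$ have the same
valuations at $\gamma'$ as at $\gamma$. So the generic point of $\gamma'$ maps
to a non-degenerate zero of $\phi$ on $X_k$, which is a closed point. Then
$\delta(\gamma')\in k$, contradicting $v(\delta(\gamma'))=1$.

By the claim, some $\xi=\sum c_i\partial_i$, with $c_i\in\CR$ not all in $\mm$,
satisfies $\xi(\mm)\subset\mm$. It induces a derivation $\xi$ of $K$ which does
not kill all the $z_i$. By the choice of $\Delta$, $\kappa(\xi)\ne0$.

\emph{Step 4: two horizontal forms.}
Fix a sign and a basis of $E_\pm$ over $S$. Call $u\in E_\pm\otimes\CR$
\emph{primitive} if $u(\gamma)$ is integral and one coordinate of $u$ equals
$1$. In that case the vector $u^{(p)}$ of $p$-th powers of its coordinates has
entries in $\CR$. Start with a basis vector $u_0$. As long as $\beta u_j^{(p)}$
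is non-zero modulo $\mm$, divide it by a coordinate of least valuation at
$\gamma$ to obtain a primitive vector $u_{j+1}$. This valuation is bounded. So
by \eqref{Earc} and induction on $j$, the image of $u_j(\gamma)$ in
$E_\pm/E_{n-j}$ has valuation tending to infinity. For $j=n$ this is
impossible. Hence there is a primitive $u$ with $\beta u^{(p)}\equiv0\bmod\mm$.

Over $S_k$, Frobenius on $H$ induces a split injection
$\Phi:E_\pm^{(p)}\to H_\pm$, whose composite with $H_\pm\to E_\pm$ is $\beta$.
The vector $\Phi u^{(p)}\in H_\pm\otimes\CR$ is killed by every
$\nabla_{\partial_i}$, because this holds for each $p$. Its value at $\gamma$
has valuation zero. So its reduction $w_\pm$ modulo $\mm$ is a non-zero element
of $\omega_\pm\otimes K$ with $\nabla_\xi w_\pm=0$.

Apply Lemma \ref{LCdF} to $C$ over an algebraic closure of $K$. The space $U$
contains $w_+$ and $w_-$. It differs from $\omega$ because $\kappa(\xi)\ne0$, as
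in the proof of Lemma \ref{Lsplit}. This contradicts $(*)$. Therefore only
finitely many primes are bad.
\end{proof}

\subsection{The main result for $\CH_{g,f}$}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) is Lemma \ref{Lp=2}. Let $p\ge3$, and note that
\[
\floor{(g+f)/2}-1\le\floor{(g-1)/2}+\floor{f/2}.
\]
So Lemmas \ref{Lhypodd}, \ref{Lell=2} and \ref{Lell4} give the upper bound in
(ii) and the first statement of (iii). In (ii), the second term of the maximum
is attained by Lemma \ref{Lclutch}. The first term can be larger only if
$f\ge g-1$, and then it is attained by Lemma \ref{Lell=2}.

Finally, let $p\equiv1\bmod4$ be large. Proposition \ref{Pexist} and Lemma
\ref{Lell=2} give $\dim\Ha\ge f$. Let $Z$ be a component of $\Ha$; we show that
$d\le f$. We may assume $p>2g+2$, so that $\ell\ne p$. If $Z\subset\CH_g^2$,
use Lemma \ref{Lell=2}. If $Z\subset\CH_g^{4,\iota}$, apply Lemma \ref{Lsplit}
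to $H=H_\chi\oplus H_{\bar\chi}$. If $\ell$ is odd and $h\ge1$, apply it to
$H=H^\sigma\oplus(\sigma-1)H$. If $\ell$ is odd and $h=0$, then $d=0$ by
\eqref{Ehyp} unless $i=0$. In that last case $C$ has an equation
$y^2=(x^\ell-1)(x^\ell-a^\ell)$. Its branch locus is preserved by
$x\mapsto a/x$, so it is covered by the case $\ell=2$.
\end{proof}

\begin{remark}\label{Rsmall}
The formula $\dim\Ha=f$ does not hold for all $p\equiv1\bmod4$. Let
$2g+1=p(2h+1)$ with $h\ge1$, and let $R$ have degree $2h+1$. If $y^2=R(u)$ is
smooth of $p$-rank $0$, then so is $y^2=R(x^p-x)$, by the Deuring--Shafarevich
formula; compare \cite[\S4]{Gl}. By the count leading to \eqref{Ehyp}, these
curves form a family of dimension $h=\floor{g/p}$ in $\CH_{g,0}^{\rm aut}$.

Nor is it enough to allow for automorphisms of order $p$. For $p=13$, the curves
\[
y^2=x(x^{56}+ax^4+1)
\]
form a one-dimensional family in $\CH_{28}^{4,\iota}$. They are covered by
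$s^2=z^{169}+az^{13}+z$ via $(x,y)=(z^3,zs)$. The latter curve is a
$(\ZZ/13)^2$-cover of the $s$-line with a single, totally ramified, branch
point. So all these curves have $p$-rank $0$. But $13$ divides neither $57$ nor
$58$, so no hyperelliptic curve of genus $28$ has an automorphism of order $p$.
\end{remark}

\end{document}
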